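\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\hlogdim}{dim^{\log}_H}
\DeclareMathOperator{\plogdim}{dim^{\log}_P}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sY}{\mathsf{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
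\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[One null set for all sets of logarithmic dimension above one]{One null set for all sets of\\ logarithmic dimension above one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shmerkin and Yavicoli proved that if a Borel set $A\subset\R^d$ has logarithmic Hausdorff dimension $>1$ or logarithmic packing dimension $>2$, then some Lebesgue null set meets every affine copy of $A$. Yavicoli has since extended this to all Cantor sets. We show that the null set can be chosen essentially independently of $A$, and that logarithmic dimension one is the exact threshold for this. There is a single null set $B$ such that, whenever $A$ has logarithmic packing dimension $>1$, adding to $B$ a set of logarithmic Hausdorff dimension at most $1$ makes it meet every affine copy of $A$. Moreover, the homothetic copies of $A$ that miss $B$ itself form a family of logarithmic Hausdorff dimension at most $1$. The number $1$ is optimal in the hypothesis and in both conclusions. To prove this, we construct a random Cantor set of logarithmic dimension one that almost surely has an affine copy in any prescribed set of positive measure.
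\end{abstract}

\maketitle

\section{Introduction and main results}

An \emph{affine copy} of a set $A\subset\R^d$ is a set $f(A)$, where $f$ belongs to the group $\Aff$ of invertible affine maps of $\R^d$. One calls $A$ \emph{measure universal} if each set of positive Lebesgue measure contains an affine copy of $A$, and \emph{full measure universal} if each set of full measure does. Erd\H{o}s conjectured that the measure universal subsets of the line are exactly the finite ones. See \cite{JLM} for the history of the problem, and \cite{OpenAI} for its recent solution for geometric sequences. Countable sets are always full measure universal, so the second notion is of interest for uncountable sets.

Let us say that $B$ \emph{blocks} $A$ if $B$ meets every affine copy of $A$. Since $x-f\in\Aff$ whenever $x\in\R^d$ and $f\in\Aff$, this is the same as
\[
   f(A)+B=\R^d\quad\text{for all } f\in\Aff.
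\]
Thus $A$ fails to be full measure universal precisely when it is blocked by a null set. The following scale of dimensions was brought into the subject in \cite{SY}.

\begin{definition}
For $s>0$, let $\phi_s$ be a gauge function equal to $\log^{-s}(1/r)$ for small $r$. The \emph{logarithmic Hausdorff and packing dimensions} of $A$ are
\[
 \hlogdim A=\inf\{s:\mathcal{H}^{\phi_s}(A)=0\},\qquad
 \plogdim A=\inf\{s:\mathcal{P}^{\phi_s}(A)=0\},
\]
where $\inf\emptyset=\infty$.
\end{definition}

Always $\hlogdim A\le\plogdim A$, and a set with $\hlogdim A<\infty$ has Hausdorff dimension zero.

We summarize what is known. Shmerkin and Yavicoli \cite[Theorem 1.3]{SY} proved that a Borel set with $\hlogdim A>1$ or $\plogdim A>2$ is blocked by a null $F_\sigma$ set. Yavicoli \cite[Theorem 1.1 and Corollary 6.1]{Yav} then showed that every Cantor set is blocked by a null $F_\sigma$ set. In both theorems the null set is built from $A$. Null sets that serve many sets $A$ at once are known in two situations. Gallagher, Lai and Weber \cite[Theorem 1.5]{GLW} found one that blocks all Cantor sets of positive thickness in the line. And for each gauge $\phi$, \cite[Theorem 1.4]{SY} provides a null set $B$ such that $A+B$ has full measure whenever $A$ is Borel and $\mathcal{H}^\phi(A)>0$. For other results in which a small family of copies is allowed to escape, see \cite{Kol,KM,MS}.

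No null set blocks all sets of large dimension, because its complement contains compact sets of positive measure. Our main result says that one null set blocks all the sets considered in \cite[Theorem 1.3]{SY}, up to a correction of dimension zero.

\begin{theorem}\label{thm:main}
There is a Lebesgue null $G_\delta$ set $B\subset\R^d$ with the following property. For every Borel set $A\subset\R^d$ with $\plogdim A>1$ there is a set $X\subset\R^d$ with $\hlogdim X\le 1$ such that
\[
   f(A)+(B\cup X)=\R^d\quad\text{for all } f\in\Aff.
\]
The same holds with $B\cup X$ replaced by a suitable $F_\sigma$ subset of it.
\end{theorem}

By its last assertion, this contains \cite[Theorem 1.3]{SY}. Our second result measures how far $B$ alone is from blocking $A$. Write
\[
   \cE(A,B)=\bigl\{(x,t)\in\R^d\times(\R\setminus\{0\}) : (x+tA)\cap B=\emptyset\bigr\}.
\]
When $d=1$, this set parametrizes all the affine copies of $A$ that miss $B$.

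\begin{theorem}\label{thm:exceptional}
The set $B$ in Theorem \ref{thm:main} can be chosen so that, in addition, the following hold for every Borel set $A\subset\R^d$ with $\plogdim A>1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hlogdim\cE(A,B)\le 1$.
\item For all $z\in\R^d$ outside a set of Hausdorff dimension zero, $B\cup(B+z)$ blocks $A$.
\end{enumerate}
\end{theorem}

In particular, $tA+B=\R^d$ for all $t$ outside a set of logarithmic Hausdorff dimension at most one. Applying (i) to $g(A)$, we also get
\[
   \hlogdim\bigl(\R^d\setminus(g(A)+B)\bigr)\le 1\quad\text{for every bi-Lipschitz map } g.
\]
In \cite[Corollary 1.5]{SY}, which covers all Cantor sets, the corresponding set is shown to be null.

In view of \cite{Yav}, one would like to weaken the hypothesis $\plogdim A>1$ in these theorems. This is impossible: already at logarithmic dimension one, the correction $X$ may need to have full Hausdorff dimension. The bounds on $X$ and $\cE(A,B)$ cannot be lowered either.

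\begin{theorem}\label{thm:sharp}
Let $B\subset\R^d$ be any null set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a Cantor set $A$ with $\hlogdim A=\plogdim A=1$ such that $\hdim\cE(A,B)=d+1$, and $\hdim X=d$ whenever $B\cup X$ blocks $A$.
\item There is a compact set $A$ with $\hdim A>0$ such that $\hlogdim\cE(A,B)\ge1$, and $\hlogdim X\ge 1$ whenever $B\cup X$ blocks $A$.
\end{enumerate}
\end{theorem}

Part (i) comes from the following embedding theorem.

\begin{theorem}\label{thm:random}
There is a random Cantor set $A_\omega\subset\R^d$, with $\hlogdim A_\omega=\plogdim A_\omega=1$ almost surely, such that for every measurable $E\subset\R^d$ of positive measure,
\[
   \hdim\{(x,t): t>0,\ x+tA_\omega\subset E\}=d+1\quad\text{almost surely}.
\]
\end{theorem}

So each realization of $A_\omega$ is avoided by some set of full measure, by \cite{Yav}, while each set of positive measure contains copies of almost every realization. We make no claim about Erd\H{o}s' conjecture for sequences.

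We indicate the methods and their origins. The set $B$ is a limsup of random unions of cubes; such random sets were used to meet a fixed pattern in \cite{Kol,SY}. Here they must handle all patterns at once. For translations, the corresponding finite problem is to show that a random subset of an abelian group of order $N$ contains no sumset with both summands somewhat larger than $\log N$. It was studied by Mrazovi\'c \cite{Mra}, Konyagin and Shkredov \cite{KS}, and Dahia, Marciano and Souza \cite{DMS}. We need a version with no group structure. In proving it we use the idea of Conlon, Fox, Pham and Yepremyan \cite{CFPY} that a configuration with few distinct values is connected by few labels, and the idea of Alon and Pham \cite{AP} of finding a large subset with a short description inside each sumset. Theorem \ref{thm:random} is proved by a change of measure and a truncated second moment argument.

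Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:construction} we construct $B$ and prove Theorems \ref{thm:main} and \ref{thm:exceptional}. Section \ref{sec:sharp} is devoted to Theorems \ref{thm:sharp} and \ref{thm:random}.

\section{Logarithmic dimensions and blocking sets}\label{sec:prelim}

\subsection{Notation}

Distances and balls in Euclidean spaces refer to the supremum norm $\|\cdot\|$; this does not affect any dimension. We write $|E|$ for Lebesgue measure, $\#E$ for cardinality, $E^{(\delta)}$ for the open $\delta$-neighbourhood of $E$, and $|E|_\delta$ for the largest cardinality of a subset of $E$ whose points are at mutual distances $\ge\delta$. A \emph{portion} of a compact set is a nonempty relatively open subset. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $d$ unless we say otherwise. Throughout,
\[
    \delta_j=2^{-2^j},\qquad
    \cF_j=\{a\mapsto Ta+b:\ \|T\|,\|T^{-1}\|,\|b\|\le j\}.
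\]
The sets $\cF_j$ are compact and increase to $\Aff$.

\subsection{Counting at the scales $\delta_j$}

\begin{lemma}\label{lem:dim}
Let $C,s>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X_j$ is covered by $j^C2^{sj}$ balls of radius $\delta_j$ for all large $j$, then $\limsup_j X_j$ has logarithmic Hausdorff dimension at most $s$.
\item If $|V|_{\delta_j}\le j^C2^j$ for all large $j$, then $\plogdim V\le1$.
\item Every Borel set $A$ with $\plogdim A>1$ contains a nonempty compact set $A'$ such that each portion $V$ of $A'$ satisfies $|V|_{\delta_j}>j^C2^j$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\sum_j j^C2^{sj}\phi_{s'}(2\delta_j)<\infty$ for $s'>s$. In (ii), for large $j$ a packing of $V$ has at most $j^C2^j$ balls with radii in $(\delta_j,\delta_{j-1}]$. As $\sum_j j^C2^j\phi_{s'}(\delta_{j-1})<\infty$ for $s'>1$, the $\phi_{s'}$-packing pre-measure of $V$ vanishes.

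For (iii), choose $s'>1$ with $\mathcal{P}^{\phi_{s'}}(A)=\infty$. By the theorem of Joyce and Preiss \cite{JP}, a Borel set of infinite packing measure has a compact subset of positive finite measure. Let $A'$ be the support of the restriction of $\mathcal{P}^{\phi_{s'}}$ to such a subset. Every portion of $A'$ has positive $\mathcal{P}^{\phi_{s'}}$-measure, so the claim follows from (ii).
\end{proof}

\subsection{From open sets to $F_\sigma$ sets}

The next lemma is a form of the recursive construction in \cite[\S3.1]{SY} and \cite[\S4]{Yav}.

\begin{lemma}\label{lem:Fsigma}
Let $A'$ be a nonempty compact set and let $O_1,O_2,\ldots$ be open. Suppose that for every $f\in\Aff$ and every portion $V$ of $A'$, the set $f(V)$ meets infinitely many of the $O_j$. Then $\limsup_j O_j$ contains an $F_\sigma$ set that blocks $A'$.
\end{lemma}

\begin{proof}
It suffices to find, for each $i$, a compact subset of $\limsup_j O_j$ that meets $f(A')$ for all $f\in\cF_i$. Start with a bounded open set $W_0$ containing all these copies. Suppose $W_{J-1}$ is open and meets all of them. For $f\in\cF_i$, the set $A'\cap f^{-1}(W_{J-1})$ is a portion. Hence $f(A')$ meets an open ball whose closure lies in $W_{J-1}\cap\bigcup_{j\ge J}O_j$. The same ball works for all maps near $f$, so finitely many such balls serve all of $\cF_i$. Let $W_J$ be their union. The compact sets $\overline{W_J}$ decrease, and their intersection is the required set.
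\end{proof}

\section{Construction of the null set}\label{sec:construction}

\subsection{A combinatorial proposition}

In this subsection $c$ is a fixed positive integer, and $j$ is large in terms of $c$. We are given finite sets $\sD,\sY$ and a family $\cG$ of maps $\sD\to\sY$ such that
\begin{equation}\label{eq:setting}
  \log\#\sD\le c2^j,\qquad \log\#\cG\le c2^j,\qquad
  \#g^{-1}(y)\le 2^j\quad(g\in\cG,\ y\in\sY).
\end{equation}
Put
\[
    p=j^{-c},\qquad n=n_j=j^{2c+12}\,2^j .
\]
A \emph{table} is a pair $(F,P)$, with $F\subset\cG$, $P\subset\sD$ and $\#F=\#P=n$, such that each map in $F$ is injective on $P$ and any two maps in $F$ agree on at most one point of $P$. Its set of values is $F(P)=\bigcup_{g\in F}g(P)$.

\begin{proposition}\label{prop:comb}
There is $\Omega\subset\sY$ with $\#\Omega\le 2p\,\#\sY$ and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $P\subset\sD$ with $\#P=n$ there is $S\subset\sY$ with $\#S\le n^2$, such that $\#(g(P)\cap S)>n/2$ whenever $g\in\cG$ is injective on $P$ and $g(P)\cap\Omega=\emptyset$.
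\item $\Omega$ meets $F(P)$ for every table $(F,P)$.
\end{enumerate}
\end{proposition}

A table may have as few as $n$ values, and then a union bound over tables does not give (b). The following lemma replaces tables by a much smaller family of sets.

\begin{lemma}\label{lem:cert}
For each $K\in\{1,2,4,\ldots\}$ with $K\le n$ there is a family $\mathcal{C}_K$ of subsets of $\sY$, each of cardinality at least $Kn/(320j^2)$, such that
\[
    \#\mathcal{C}_K\le \exp\bigl(Knj^{-c-3}\bigr),
\]
and such that the set of values of any table contains a member of some $\mathcal{C}_K$.
\end{lemma}

\begin{proof}
Fix a table $(F,P)$. We find a large subset of $F(P)$, and then count the subsets that can arise.

\emph{Step 1: a level set.} Let $w(y)$ be the number of pairs $(g,a)\in F\times P$ with $g(a)=y$. Then $1\le w\le n$ on $F(P)$, and $\sum w=n^2$. Put $\beta=1/(2j)$. There are at most $2j$ values of $K$, so for one of them the set
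\[
   S=\{y: n/(2K)<w(y)\le n/K\}
\]
satisfies $\sum_S w\ge\beta n^2$. Note that $\#S\le 2Kn$.

For $g\in F$, let $M_g$ be the $S\times P$ matrix with entries $\mathbf{1}_{g(a)=y}$. By injectivity, its $\ell^2$ operator norm is at most $1$. Let $M=\frac1n\sum_{g\in F}M_g$, and write $M[S',P']$ for the sum of the entries of $M$ in $S'\times P'$. There are at most $2n^2$ triples $(g,g',a)\in F^2\times P$ with $g(a)=g'(a)$. Therefore
\begin{equation}\label{eq:M}
    M[S,P]\ge\beta n,\qquad \sum_{y,a}M(y,a)^2\le 2.
\end{equation}

\emph{Step 2: sampling the maps.} This step is in the spirit of the Alon--Roichman theorem \cite{AR}. Let $k=Kj^{c+6}$, choose $g_1,\ldots,g_k\in F$ independently and uniformly, and set $\widehat M=\frac1k\sum_i M_{g_i}$. The matrices $M_{g_i}-M$ are centred and have norm at most $2$. The matrix Bernstein inequality \cite[Theorem 1.6]{Tropp} gives
\[
  \PP\bigl(\|\widehat M-M\|_{\mathrm{op}}\ge\tau\bigr)\le(\#S+n)\,e^{-k\tau^2/10},\qquad 0<\tau\le1.
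\]
For $\tau=\beta/(20\sqrt K)$ this is less than $1$. Fix $g_1,\ldots,g_k$ for which the norm is less than $\tau$. If the sets $S_i\subset S$ are disjoint and the sets $P_i\subset P$ are disjoint, Cauchy--Schwarz yields
\begin{equation}\label{eq:disc}
  \sum_i\bigl|\widehat M[S_i,P_i]-M[S_i,P_i]\bigr|
  \le\tau\sum_i\sqrt{\#S_i\,\#P_i}\le\tau\sqrt{2Kn^2}\le\frac{\beta n}{10}.
\end{equation}
In particular, $\widehat M[S,P]\ge 0.9\beta n$.

\emph{Step 3: clusters.} Form the bipartite multigraph on $P\sqcup S$ that has an edge from $a$ to $g_i(a)$ for each $(i,a)$ with $g_i(a)\in S$. We decompose it by ball growing, as in \cite{Awe}. Take a non-isolated vertex in $P$, and let $e_r$ be the number of edges with both ends in the ball of radius $r$ about it. Since $1\le e_r\le kn$ for $r\ge1$, there is $1\le r\le 3j$ with $e_{r+1}\le 2e_r$. Declare the ball of radius $r$ a cluster, and delete its vertices. This deletes at most $e_{r+1}$ edges. Repeat in the remaining graph until no edges are left.

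The resulting clusters $P_i\sqcup S_i$ are disjoint and contain at least half of the edges. By \eqref{eq:disc}, $\sum_i M[S_i,P_i]\ge 0.35\beta n$. Call a cluster \emph{large} if $\#S_i>\beta^2n/200$. By \eqref{eq:M} and Cauchy--Schwarz, the other clusters contribute at most
\[
   \sqrt2\,\Bigl(\frac{\beta^2n}{200}\sum_i\#P_i\Bigr)^{1/2}\le\frac{\beta n}{10}
\]
to this sum. Hence the union $P^*$ of the sets $P_i$ from large clusters satisfies
\[
    M[S,P^*]\ge\beta n/4.
\]
The number of large clusters is at most $400K/\beta^2\le k$.

\emph{Step 4: sampling the values.} Let $q=k2^j=Knj^{-c-6}$. Choose $h_1,\ldots,h_k\in F$ and $a_1,\ldots,a_q\in P$ independently and uniformly. For $y\in S$, let $m(y)$ count the pairs $(i,l)$ with $a_l\in P^*$ and $h_i(a_l)=y$. Then $\EE\sum_y m(y)\ge\beta kq/4$. Splitting pairs $(i,l),(i',l')$ according to whether $i=i'$ and whether $l=l'$, we find
\[
  \EE\sum_y m(y)^2\le kq+\frac{kq^2}{n}+\frac{2k^2q}{n}+\frac{k^2q^2}{Kn}\le\frac{5k^2q^2}{Kn}.
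\]
Here the second term uses injectivity, the third the count of triples in Step 1, and the fourth the bound $w\le n/K$ on $S$. The last inequality uses $kq\ge Kn$ and $k,q\ge K$. By Cauchy--Schwarz, $\EE\,\#\{y:m(y)>0\}\ge\beta^2Kn/80$. So, for some choice, the set
\[
    C=\{h_i(a_l): 1\le i\le k,\ a_l\in P^*\}\subset F(P)
\]
has at least $Kn/(320j^2)$ elements.

\emph{Step 5: counting.} Let $\mathcal{C}_K$ consist of the sets $C$ obtained from all tables with the given value of $K$. To specify $C$, first list the maps $g_i$ and $h_i$, and $k$ points of $\sD$ that include the centres of the large clusters. There are at most $\exp(3kc2^j)=\exp(3cq)$ such lists.

Call $a,a'\in\sD$ neighbours if $g_i(a)=g_{i'}(a')$ for some $i,i'$. This relation depends only on the list, and by \eqref{eq:setting} each point has at most $k^22^j$ neighbours. Every point of $P^*$ is reached from a listed point in at most $3j$ steps. Thus, given the list, the points $a_l\in P^*$ lie in a known set of cardinality $\exp(O(j^2))$. Altogether
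\[
   \#\mathcal{C}_K\le\exp\bigl(3cq+O(qj^2)\bigr)\le\exp(qj^3)=\exp\bigl(Knj^{-c-3}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comb}]
Put each point of $\sY$ in $\Omega$ independently with probability $p$. The bound on $\#\Omega$ holds with probability at least $1/2$. By Lemma \ref{lem:cert}, (b) fails with probability at most
\[
   \sum_K\exp\bigl(Knj^{-c-3}-Knj^{-c-2}/320\bigr),
\]
which tends to $0$ as $j\to\infty$.

There are at most $\exp(2cn2^j)$ tuples $(P,g_1,\ldots,g_n)$ with $\#P=n$ and $g_i\in\cG$, and $\exp(2cn2^j-pn^2/2)\to0$. So we may also assume that $\Omega$ meets every set $g_1(P)\cup\dots\cup g_n(P)$ that has at least $n^2/2$ elements. To get (a), consider the maps that are injective on $P$ and send it outside $\Omega$. Choose $g_1,g_2,\ldots$ among them, for as long as possible, so that each $g_i(P)$ has at least $n/2$ points outside the earlier images. The process stops after fewer than $n$ steps, and we let $S$ be the union of the chosen images.
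\end{proof}

\subsection{The continuous version}

\begin{proposition}\label{prop:cont}
There is $c=c(d)$ such that for all large $j$ there is an open set $U_j\subset\R^d$, with $|U_j|\lesssim j^{-2}$, which has the following property. Let $P\subset[-j,j]^d$ be a $\delta_j$-separated set with $\#P=n_j$, and put
\[
    \cE_j(P)=\{f\in\cF_j: f(P)\cap U_j=\emptyset\}.
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some union $X_j(P)$ of at most $j^2n_j$ open balls of radius $\delta_j$ meets $f(P)$ for all $f\in\cE_j(P)$.
\item The set $H_j(P)$ of those $(x,t)$ for which $a\mapsto x+ta$ belongs to $\cE_j(P)$ satisfies $|H_j(P)|_{\delta_j}<n_j$.
\item The set $Z_j(P)$ of those $z$ for which $f,f-z\in\cE_j(P)$ for some $f$ is covered by $n_j^4$ balls of radius $\delta_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\delta=\delta_j$, $n=n_j$, $\rho=\delta^3$, and let
\[
   \sD=(\rho/j)\Z^d\cap[-j,j]^d,\qquad \sY=\rho\Z^d\cap[-3j^2,3j^2]^d .
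\]
For $a\in[-j,j]^d$, let $\tilde a$ be a nearest point of $\sD$. Fix a $\rho$-net of $\cF_j$, for the uniform distance on $[-j,j]^d$, with $\exp(O(2^j))$ elements. For $f\in\cF_j$, let $\tilde f:\sD\to\sY$ be a nearest element of the net, followed by rounding to $\rho\Z^d$. Then
\begin{equation}\label{eq:round}
    \|\tilde f(\tilde a)-f(a)\|\le3\rho .
\end{equation}
The fibres of $\tilde f$ have diameter at most $j\rho$, and hence at most $(j^2+1)^d$ points. So $\cG=\{\tilde f:f\in\cF_j\}$ satisfies \eqref{eq:setting} for some integer $c=c(d)\ge 2d+2$. Take $\Omega$ from Proposition \ref{prop:comb} and set $U_j=\Omega^{(4\rho)}$. Then $|U_j|\lesssim j^{2d-c}\le j^{-2}$.

Let $\tilde P=\{\tilde a:a\in P\}$, a set of $n$ points, and let $S$ be the set associated with it by Proposition \ref{prop:comb}(a). We may assume $\cE_j(P)\neq\emptyset$. If $f\in\cE_j(P)$, then $f(P)$ is $(\delta/j)$-separated. By \eqref{eq:round}, $\tilde f$ is injective on $\tilde P$ and sends it outside $\Omega$. Consequently,
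\begin{equation}\label{eq:majority}
   \tilde f(\tilde a)\in S\quad\text{for more than half of the points } a\in P .
\end{equation}

For (a) we use the $\e$-net argument of \cite{HW}. Given $f\in\cE_j(P)$, the set
\[
    S_f=\{y\in S:\dist(y,f(P))\le3\rho\}
\]
has more than $n/2\ge\#S/(2n)$ elements. If $f(a)=Ta+b$, then $S_f$ is determined by the signs of the numbers $(Ta+b-y)_i\pm3\rho$, where $a\in P$, $y\in S$ and $1\le i\le d$. These are at most $2dn^3$ affine functions of $(T,b)\in\R^{d^2+d}$, so there are only $n^{O(1)}=e^{O(j)}$ different sets $S_f$. A sample of $j^2n$ independent uniform points of $S$ misses a given $S_f$ with probability at most $e^{-j^2/2}$. Hence some sample meets them all, and we take $X_j(P)$ to be its $\delta$-neighbourhood.

For (b), let $f,f'$ correspond to $(x,t),(x',t')\in H_j(P)$, and suppose that $\tilde f,\tilde f'$ agree on two points of $\tilde P$. By \eqref{eq:round}, $\|f-f'\|\le 6\rho$ at two points of $P$. This gives
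\[
  |t-t'|\le12\rho/\delta<\delta,\qquad \|x-x'\|\le6\rho+12j\rho/\delta<\delta .
\]
Thus $n$ points of $H_j(P)$ that are $\delta$-separated would produce a table with no value in $\Omega$, contrary to Proposition \ref{prop:comb}(b).

For (c), apply \eqref{eq:majority} to $f$ and to $f-z$. For some $a\in P$, both $f(a)$ and $f(a)-z$ are within $3\rho$ of $S$. So $z$ is within $6\rho$ of $S-S$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:exceptional}}

Define
\[
    B=\limsup_{j\to\infty}U_j .
\]
This is a $G_\delta$ set, and it is null because $\sum_j|U_j|<\infty$.

Now let $A$ be a Borel set with $\plogdim A>1$. Take $A'\subset A$ from Lemma \ref{lem:dim}(iii) with $C=2c+12$, and let $V_1,V_2,\ldots$ be portions forming a base for the topology of $A'$. We only consider $j$ so large that $U_j$ is defined and $A'\subset[-j,j]^d$. Let $I_j$ be the set of $i\le j$ with $|V_i|_{\delta_j}\ge n_j$. Every $i$ belongs to $I_j$ for infinitely many $j$. For $i\in I_j$, fix a $\delta_j$-separated set $P_{i,j}\subset V_i$ with $n_j$ points.

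\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_j=\bigcup_{i\in I_j}X_j(P_{i,j})$ and $X=\limsup_j X_j$. As $X_j$ is a union of at most $j^3n_j$ balls of radius $\delta_j$, Lemma \ref{lem:dim}(i) gives $\hlogdim X\le1$. If $f\in\cF_j$ and $i\in I_j$, then $f(V_i)$ meets $U_j\cup X_j$ by Proposition \ref{prop:cont}(a). By Lemma \ref{lem:Fsigma}, the set $\limsup_j(U_j\cup X_j)=B\cup X$ contains an $F_\sigma$ set that blocks $A'$, and hence $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
Let $(x,t)\in\cE(A,B)$. The closed sets
\[
   \{a\in A': x+ta\notin U_j\text{ for all } j\ge J\},\qquad J=1,2,\ldots,
\]
cover $A'$. By Baire's theorem, one of them contains some $V_i$. Then $(x,t)\in H_j(P_{i,j})$ for all large $j$ with $i\in I_j$. This shows that
\[
    \cE(A,B)\subset\limsup_j\bigcup_{i\in I_j}H_j(P_{i,j}),
\]
and (i) follows from Proposition \ref{prop:cont}(b) and Lemma \ref{lem:dim}(i).

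Similarly, $Z=\limsup_j\bigcup_{i\in I_j}Z_j(P_{i,j})$ has $\hlogdim Z\le4$, so $\hdim Z=0$. Let $z\notin Z$, $f\in\Aff$ and $i\ge1$. For all large $j$ with $i\in I_j$, both $f$ and $f-z$ lie in $\cF_j$, and at least one of them is not in $\cE_j(P_{i,j})$. That is, $f(V_i)$ meets $U_j\cup(U_j+z)$. Lemma \ref{lem:Fsigma} now gives (ii).
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{A random Cantor set}

Put
\[
    N_j=2^{j^3},\qquad L_j=2^{(j+1)^3},\qquad\text{so that}\quad N_j/L_j=2^{-3j^2-3j-1}.
\]
Consider the rooted tree in which every vertex of generation $j-1$ has $N_j/N_{j-1}$ children. Generation $j$ then has $N_j$ vertices. We write $|w|$ for the generation of a vertex $w$, and $w^-$ for its parent. To each $w$ with $|w|=j\ge1$ attach random variables
\[
  m_w\in\{L_j,\ldots,2L_j-1\},\qquad u_w,v_w\in[-\tfrac12,\tfrac12]^d,
\]
all independent and uniformly distributed, and set $r_w=2^{-m_w}$. Let $\cK\subset\R^d\times\R^d$ be the compact set of the sums $\sum r_w(u_w,v_w)$ along infinite rays from the root. Let $A_\omega$ be the projection of $\cK$ to the second factor.

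\begin{lemma}\label{lem:Kdim}
For small $\delta$ we have $|\cK|_\delta\le\log_2(2/\delta)$. Almost surely, $A_\omega$ is a Cantor set, and the logarithmic Hausdorff and packing dimensions of $\cK$ and of $A_\omega$ are all equal to $1$.
\end{lemma}

\begin{proof}
The set $\cK$ is covered by $N_j$ closed balls of radius $2^{-L_{j+1}}$. If $j$ is least with $2\cdot2^{-L_{j+1}}<\delta$, then $|\cK|_\delta\le N_j\le L_j\le\log_2(2/\delta)$. By Lemma \ref{lem:dim}(ii), all four dimensions are at most $1$.

Let $\lambda$ be the image on $A_\omega$ of the uniform measure on rays. Two independent rays first differ in generation $j$ with probability at most $1/N_{j-1}$. In that case, let $w$ be the vertex of generation $j$ on the first ray, and let $a,a'\in A_\omega$ be the points coded by the rays. The first coordinate of $a-a'$ has the form $r_w\zeta+\zeta'$, where $\zeta$ is uniform on $[-\frac12,\frac12]$ and independent of $(r_w,\zeta')$. Hence, for $0<s<1$,
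\[
   \EE\iint\log^s\frac1{\|a-a'\|}\,d\lambda(a)\,d\lambda(a')\lesssim\sum_j\frac{L_j^s}{N_{j-1}}<\infty .
\]
Restricting $\lambda$ to a set on which the inner integral is bounded, and using the mass distribution principle, we get $\mathcal{H}^{\phi_s}(A_\omega)>0$ almost surely. This proves the lower bounds. Finally, $A_\omega$ has Hausdorff dimension zero and is the support of the non-atomic measure $\lambda$, so it is a Cantor set.
\end{proof}

\subsection{The second moment estimate}

The two parts of Theorem \ref{thm:sharp} will use the two values of $\sigma$ in the next proposition. Let $\Theta=[\frac14,\frac34]^d\times[1,2]$.

\begin{proposition}\label{prop:second}
Suppose that $\sigma=0$, or that $\sigma=1$ and $d=1$. For every $\eta\in(0,1)$ there is $\e>0$ with the following property. If $E\subset[0,1]^d$ is compact and $|E|\ge1-\e$, then with probability at least $1-\eta$ the compact set
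\[
   \Lambda=\{(x,t)\in\Theta:\ x+\sigma u+tv\in E\text{ for all }(u,v)\in\cK\}
\]
has Hausdorff dimension at least $d+1-\eta$.
\end{proposition}

\begin{proof}
For $\theta=(x,t)\in\Theta$, define points $y_w=y_w(\theta)$ by placing the root at $x$ and setting
\[
    y_w=y_{w^-}+\xi_w,\qquad \xi_w=r_w(\sigma u_w+tv_w).
\]
If all $y_w$ lie in $E$, then $\theta\in\Lambda$. These points lie in the interior of $[0,1]^d$, so we may regard $E$ as a closed subset of $\T^d=\R^d/\Z^d$. We write $d\theta$ for normalized Lebesgue measure on $\Theta$. A prime indicates that a quantity is computed for a second parameter $\theta'=(x',t')$. The symbols $\EE_w,\Var_w,\Cov_w$ refer to integration in $(u_w,v_w)$, with all other variables fixed.

Until the last paragraph of the proof we fix a depth $J$, and sums and products over $w$ range over $1\le|w|\le J$. We abbreviate $j=|w|$. No constant will depend on $J$.

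\emph{Step 1: good sets.} Define open sets $O_J\subset O_{J-1}\subset\dots\subset O_0$ as follows. Let $O_J=\T^d\setminus E$, and let $O_{j-1}$ be the set of centres of the cubes $I$ of side less than $1/2$ with $|I\setminus O_j|<2^{-j}|I|$. Such cubes satisfy $|I\setminus O_j|\le2^{1-j}|I\cap O_j|$. By the Besicovitch covering theorem, a family of them with bounded overlap covers $O_{j-1}$. Therefore $|O_{j-1}|\le(1+O(2^{-j}))|O_j|$, and so
\begin{equation}\label{eq:Osmall}
    |O_j|\lesssim\e\qquad(0\le j\le J).
\end{equation}
Let $G_j=\T^d\setminus O_j\subset E$. Given $r_w$, the law of $\xi_w$ is a mixture of uniform distributions on small cubes centred at $0$. This is clear if $\sigma=0$, and if $\sigma=d=1$ it holds because the density is symmetric and unimodal. Hence
\[
    \EE_w\mathbf{1}_{G_j}(y_w)\ge2^{-j}\quad\text{whenever } y_{w^-}\in G_{j-1}.
\]

\emph{Step 2: weights.} Let $k_w=\mathbf{1}_{G_j}(y_w)/\EE_w\mathbf{1}_{G_j}(y_w)$ if $y_{w^-}\in G_{j-1}$, and $k_w=1$ otherwise. Then $0\le k_w\le2^j$ and $\EE_wk_w=1$. Put $\gamma_w=\Cov_w(k_w,k'_w)$, and
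\[
   W=\mathbf{1}_{G_0}(x)\prod_w k_w,\qquad
   \widetilde W=\prod_w\frac{k_wk'_w}{1+|\gamma_w|}.
\]
If $W>0$, induction on the generation shows that $y_w\in G_j\subset E$ for all $|w|\le J$.

The factor of $w$ in either product depends only on the variables of $w$ and its ancestors. Its $\EE_w$-mean is $1$ in the first product and at most $1$ in the second. Integrating from the leaves towards the root, we obtain
\[
   \EE W=\mathbf{1}_{G_0}(x),\qquad \EE\widetilde W\le1.
\]
Now let $\Phi\ge0$ depend only on $m_w$ and the variables of the strict ancestors of $w$. We can integrate out all factors except those of the strict ancestors, whose product is at most $\prod_{i<j}4^i\le2^{j^2}$. Thus
\begin{equation}\label{eq:path}
    \EE[W\Phi]\le2^{j^2}\EE\Phi,\qquad \EE[\widetilde W\Phi]\le2^{j^2}\EE\Phi .
\end{equation}

\emph{Step 3: low and high frequencies.} Let $g_j=\mathbf{1}_{O_j}$. For $h\in\{1,2,4,\ldots\}$, let $g_{w,h}$ be the part of the Fourier series of $g_j$ with frequencies $\|\alpha\|\le2^h/r_w$. Define
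\begin{gather*}
   V_w=\sum_h\frac1h\Var_w g_{w,h}(y_w),\\
   R_{w,h}=\Cov_w\bigl(g_j(y_w),g_j(y'_w)\bigr)-\Cov_w\bigl(g_{w,h}(y_w),g_{w,h}(y'_w)\bigr).
\end{gather*}
Both $V_w$ and $R_{w,h}^2$ are functions of the type allowed in \eqref{eq:path}. The denominators in $k_w$ and $k'_w$ are at least $2^{-j}$, and $\gamma_w=0$ if either weight is constant. So for every $h$,
\begin{equation}\label{eq:gamma}
    |\gamma_w|\le4^j\Bigl(\frac h2\,(V_w+V'_w)+|R_{w,h}|\Bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:lowhigh}
   \EE\int V_w\,d\theta\lesssim\frac{\e j^3}{L_j},\qquad
   \EE\iint R_{w,h}^2\,d\theta\,d\theta'\lesssim\e^2\,2^{-h}.
\end{equation}
At the cost of a constant factor we may integrate $x$ and $x'$ over all of $\T^d$. Then $y_{w^-}$ and $y'_{w^-}$ are independent and uniform, whatever the values of the other variables. Write $e(s)=e^{2\pi is}$. By Parseval's identity,
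\begin{align*}
  \int_{\T^d}\Var_w g_{w,h}(y_w)\,dx
  &=\sum_{r_w\|\alpha\|\le2^h}|\hat g_j(\alpha)|^2\bigl(1-|\EE_we(\alpha\cdot\xi_w)|^2\bigr)\\
  &\lesssim\sum_{r_w\|\alpha\|\le2^h}|\hat g_j(\alpha)|^2\min(1,r_w^2\|\alpha\|^2).
\end{align*}
For fixed $\alpha$, the sum of $\min(1,4^{-m}\|\alpha\|^2)$ over the integers $m$ with $2^{-m}\|\alpha\|\le2^h$ is $O(h)$. Averaging over $m_w$ and using \eqref{eq:Osmall}, we get the bound $O(\e\min(1,h/L_j))$. Dividing by $h$ and summing over powers of two proves the first estimate, since $\log L_j\lesssim j^3$.

As a function of $(y_{w^-},y'_{w^-})$, the remainder $R_{w,h}$ has Fourier coefficients
\[
  \hat g_j(\alpha)\hat g_j(\alpha')
  \bigl[\EE_we(\alpha\cdot\xi_w+\alpha'\cdot\xi'_w)-\EE_we(\alpha\cdot\xi_w)\,\EE_we(\alpha'\cdot\xi'_w)\bigr]
\]
when $r_w\max(\|\alpha\|,\|\alpha'\|)>2^h$, and its other coefficients vanish. Suppose that $r_w|\alpha_i|>2^h$ for some coordinate $i$. Integrating in the $i$-th coordinate of $v_w$, we see that the bracket has modulus at most
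\[
   \bigl|\chi\bigl(r_w(t\alpha_i+t'\alpha'_i)\bigr)\bigr|+|\chi(r_wt\alpha_i)|,
   \qquad \chi(s)=\frac{\sin\pi s}{\pi s}.
\]
Since $\int_\R\chi^2=1$, the square of this expression has integral at most $4\cdot2^{-h}$ in $t$. If instead $r_w|\alpha'_i|>2^h$, we integrate in $t'$. Parseval's identity and \eqref{eq:Osmall} now give the second estimate in \eqref{eq:lowhigh}.

\emph{Step 4: truncation.} Let $Q=\sum_w16^{j}V_w$, and define a random measure on $\Theta$ by
\[
    d\mu_J=W\,\mathbf{1}_{\{Q\le\sqrt\e\}}\,d\theta .
\]
By \eqref{eq:path} and \eqref{eq:lowhigh},
\[
   \EE\int WQ\,d\theta\lesssim\e\sum_j16^j\,2^{j^2}j^3\,\frac{N_j}{L_j}\lesssim\e .
\]
Together with \eqref{eq:Osmall} and Markov's inequality, this gives
\begin{equation}\label{eq:first}
    \EE\,\mu_J(\Theta)\ge1-O(\sqrt\e).
\end{equation}

Let $\nu$ be the measure $\widetilde W\,d\PP\,d\theta\,d\theta'$. Its marginal on $\Theta^2$ is at most $d\theta\,d\theta'$. Let $h_w$ be the least $h$ with $|R_{w,h}|\le\sqrt\e/L_j$, or $\infty$ if there is none, and put $H=\max_w4^{-j}h_w$. If $s\in\{1,2,4,\ldots\}$ and $H>s$, then $|R_{w,4^js}|>\sqrt\e/L_j$ for some $w$. Hence, by \eqref{eq:path} and \eqref{eq:lowhigh},
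\[
    \nu(H>s)\lesssim\sum_j N_j\,2^{j^2}L_j^2\,2^{-4^js}\lesssim8^{-s},
\]
where we used $4^js\ge3s+4^j-3$. Since $8>e^2$, it follows that
\begin{equation}\label{eq:expH}
    \int e^{H+1}\,d\nu\le C_0
\end{equation}
for a constant $C_0=C_0(d)$.

When $Q,Q'\le\sqrt\e$, we apply \eqref{eq:gamma} with $h=h_w\le4^jH$ and obtain
\[
   \sum_w|\gamma_w|\le\frac H2\,(Q+Q')+\sqrt\e\sum_j4^j\frac{N_j}{L_j}\le\sqrt\e\,(H+1).
\]
In this case, therefore, $WW'\le\widetilde W e^{\sqrt\e(H+1)}$. By H\"older's inequality and \eqref{eq:expH}, for every $\kappa\ge0$,
\begin{equation}\label{eq:energy}
  \EE\iint\frac{d\mu_J(\theta)\,d\mu_J(\theta')}{\|\theta-\theta'\|^{\kappa}}
  \le C_0^{\sqrt\e}\Bigl(\iint\|\theta-\theta'\|^{-\kappa/(1-\sqrt\e)}\,d\theta\,d\theta'\Bigr)^{1-\sqrt\e}.
\end{equation}

\emph{Step 5: conclusion.} From \eqref{eq:first} and the case $\kappa=0$ of \eqref{eq:energy}, we get $\EE(\mu_J(\Theta)-1)^2\lesssim\sqrt\e$. For $\kappa=d+1-\eta$, the right side of \eqref{eq:energy} is finite once $\e$ is small. Thus, for small $\e$, there is a constant $C_1$ such that for each $J$, with probability at least $1-\eta$, the measure $\mu_J$ has mass in $[\frac12,2]$ and $\kappa$-energy at most $C_1$. Then, with probability at least $1-\eta$, this happens for infinitely many $J$. A weak limit along these $J$ is a nonzero measure of finite $\kappa$-energy. It is supported on each of the closed sets $\{\theta:y_w(\theta)\in E\}$, and hence on $\Lambda$. So $\hdim\Lambda\ge\kappa$.
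\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Given $\eta$, take $\e$ from Proposition \ref{prop:second} with $\sigma=0$. By the Lebesgue density theorem and inner regularity, $E$ contains the image, under a homothety of positive ratio, of a compact set $E'\subset[0,1]^d$ with $|E'|\ge1-\e$. Applying the proposition to $E'$, we see that the set in the theorem has dimension at least $d+1-\eta$ with probability at least $1-\eta$. Let $\eta\to0$, and recall Lemma \ref{lem:Kdim}.
\end{proof}

\subsection{Separating the copies, and the proof of Theorem \ref{thm:sharp}}

In the following lemma we identify the map $a\mapsto x+ta$ of the line with the point $(x,t)\in\R^2$, and implied constants may depend on the data.

\begin{lemma}\label{lem:separate}
Let $\cF$ be a compact set of affine maps of $\R$ with slopes in $[\frac12,3]$, such that $|\cF|_\delta\lesssim\log(1/\delta)$ for small $\delta$. Let $A_0\subset[1,2]$ be compact, with $\hdim A_0>0$. Then there are a compact set $A\subset A_0$ with $\hdim A>0$ and a constant $D$ such that
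\[
    \dist(f(A),g(A))\gtrsim\|f-g\|^{2D}\quad\text{for all } f,g\in\cF .
\]
\end{lemma}

\begin{proof}
By Frostman's lemma, $A_0$ carries a probability measure $\mu$ with $\mu(I)\lesssim|I|^\alpha$ for some $\alpha\in(0,1)$ and all intervals $I$. Fix an integer $D\ge10/\alpha$ and a small dyadic length $\ell_0$, and put $\ell_k=\ell_{k-1}^D$. Call a closed dyadic subinterval of $[1,2]$ of length $\ell_k$ \emph{heavy} if its mass is at least $\ell_k^2$. The other intervals of this length have total mass at most $\ell_k$.

Start with one heavy interval of length $\ell_0$. At stage $k\ge1$ we choose, one at a time, $1/\ell_{k-1}$ distinct heavy intervals of length $\ell_k$ inside each interval of stage $k-1$. We require that any two of them, $I$ and $I'$, possibly equal, satisfy
\begin{equation}\label{eq:sep}
   \dist(f(I),g(I'))\ge\ell_k\quad\text{for all } f,g\in\cF\text{ with }\|f-g\|\ge\ell_k^{1/2}.
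\end{equation}

We check that there is always a next choice. At most $\ell_{k-1}^{-2}$ intervals are chosen at stage $k$. Take an $\ell_k$-net of $\cF$ with $O(\log(1/\ell_k))$ elements. If a new interval $I$ violates \eqref{eq:sep} with an earlier $I'$, then $I$ is within $O(\ell_k)$ of $f^{-1}g(I')$ for some $f,g$ in the net. If it violates \eqref{eq:sep} with itself, then $|f-g|\lesssim\ell_k$ on $I$ for some $f,g$ in the net with $\|f-g\|\ge\ell_k^{1/2}/2$. The slope of $f-g$ is then $\gtrsim\ell_k^{1/2}$ in absolute value, so $I$ is within $O(\ell_k^{1/2})$ of the zero of $f-g$. Hence the intervals that are forbidden, already chosen or not heavy have total mass
\[
   \lesssim\ell_{k-1}^{-2}\,\log^2(1/\ell_k)\,\ell_k^{\alpha/2}\le\ell_{k-1}^{3}\log^2(1/\ell_k).
\]
If $\ell_0$ is small enough, this mass is less than $\ell_{k-1}^2$. So each interval of stage $k-1$ still contains an admissible choice.

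The limit set $A$ of the construction lies in the support of $\mu$. Its natural measure gives mass at most $\ell_{k-1}=\ell_{k+1}^{1/D^2}$ to each interval of stage $k$, so $\hdim A\ge D^{-2}$. Finally, for $f\ne g$, apply \eqref{eq:sep} with the least $k\ge1$ such that $\|f-g\|\ge\ell_k^{1/2}$. For this $k$ we have $\ell_k\gtrsim\|f-g\|^{2D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Theorem \ref{thm:random}, applied to $E=\R^d\setminus B$, gives a realization $A$ of $A_\omega$ with both logarithmic dimensions equal to $1$ and with $\hdim\cE(A,B)=d+1$. If $B\cup X$ blocks $A$, then $\cE(A,B)$ is contained in the image of $X\times A\times\R$ under the locally Lipschitz map $(y,a,t)\mapsto(y-ta,t)$. By Lemma \ref{lem:Kdim}, $A$ has upper box dimension zero. Therefore $d+1\le\hdim X+1$.

(ii) Assume first that $d=1$. Apply Proposition \ref{prop:second}, with $\sigma=1$ and $\eta=1/2$, to a compact set $E\subset[0,1]\setminus B$ of measure close to $1$. Fix a realization with $\hdim\Lambda>1$ and $\hlogdim\cK=1$. By Marstrand's slicing theorem \cite[Theorem 10.10]{Mattila}, in almost every direction there is a line that meets $\Lambda$ in a set of positive dimension. Choose such a line of the form $x=u_0+v_0t$ with $v_0\in[1,2]$, and put
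\begin{gather*}
   A_0=\{a\in[1,2]:(u_0+v_0a,a)\in\Lambda\},\\
   \cF=\{a\mapsto(u_0+u)+(v_0+v)a:\ (u,v)\in\cK\}.
\end{gather*}
By the definition of $\Lambda$, we have $f(A_0)\subset E$ for all $f\in\cF$. The family $\cF$ is a translate of $\cK$, so Lemma \ref{lem:separate} applies. Let $A\subset A_0$ be the set it provides.

Since $\cF\subset\cE(A,B)$, we get $\hlogdim\cE(A,B)\ge1$. The copies $f(A)$, $f\in\cF$, are pairwise disjoint, and the map $f(a)\mapsto f$ is H\"older continuous on their union. If $B\cup X$ blocks $A$, then $X$ meets each of these copies, so a subset of $X$ is mapped onto $\cF$. H\"older maps do not increase logarithmic Hausdorff dimension, and hence $\hlogdim X\ge1$.

For $d\ge2$, Fubini's theorem gives a line parallel to the first coordinate axis that meets $B$ in a set of length zero. Carry out the construction on this line. Then $A\times\{0\}^{d-1}$ has the required properties, since the copies used above are homothetic images of it.
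\end{proof}

\end{document}
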